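\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\title{Finite-rank matrix inference from Kahane's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mourrat proved that the free energy of rank-$K$ symmetric matrix inference converges to the weak solution of a Hamilton--Jacobi equation, at rate $1/\log N$ in a local $L^1$ norm. We give a short self-contained proof, with the locally uniform rate $\sqrt{\log N/N}$. Both bounds come from completing a square and applying Kahane's convexity inequality, once with $u\log u$ and once with $-u^\theta$. No concentration estimate for the overlap or the free energy is needed.
\end{abstract}

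\maketitle

\section{Introduction}

\subsection{The result}
For matrices of the same size, write $A\cdot B=\operatorname{tr}(A^\top B)$ and $|A|^2=A\cdot A$. Let $S^K_+$ be the cone of symmetric positive semidefinite $K\times K$ matrices, with its usual order.

Let $P$ be a probability measure on $\R^K$ supported in $\{|x|\le\rho\}$. Let $\bar x\in\R^{N\times K}$ have independent rows of law $P$, and call its law $P_N$. One observes $\sqrt{t/N}\,\bar x\bar x^\top+W$ and $\bar x\sqrt h+z$. Here $t\ge0$, $h\in S^K_+$, and all entries of $W\in\R^{N\times N}$ and $z\in\R^{N\times K}$ are independent standard Gaussians, independent of $\bar x$. The free energy is
\[
\bar F_N(t,h)=\frac1N\E\log Z,\qquad Z=\int e^{H_N(x)}\,P_N(dx),
\]
where
\[
H_N(x)=\sqrt{\frac tN}\,x\cdot Wx+\frac tN|x^\top\bar x|^2-\frac t{2N}|x^\top x|^2
+\sqrt h\cdot x^\top z+h\cdot x^\top\bar x-\frac12\,h\cdot x^\top x .
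\]
At $t=0$ the integral factorizes over the rows, so $\psi(h):=\bar F_N(0,h)$ does not depend on $N$.

As in \cite{Mou}, a \emph{weak solution} of
\begin{equation}\label{HJ}
\partial_tu=2|\nabla u|^2\qquad\text{on }\R_+\times S^K_+
\end{equation}
is a Lipschitz function that satisfies \eqref{HJ} almost everywhere, is nondecreasing in $h$, and is locally semiconvex. The last condition means that for each $\delta\in(0,1]$ there is $C_\delta$ such that, for all $t\in[\delta,\delta^{-1}]$, the map $h\mapsto u(t,h)+C_\delta|h|^2$ is convex on $\{h\ge\delta I,\ |h|\le\delta^{-1}\}$.

\begin{theorem}\label{main}
Let $f(t,h)=\sup_{q\in S^K_+}\big\{\psi(h+2tq)-\frac t2|q|^2\big\}$.
\begin{enumerate}
\item[(i)] For all $N,K\ge1$, $t\ge0$ and $h\in S^K_+$,
\[
0\le\bar F_N(t,h)-f(t,h)\le5\big(1+\rho^2|h|+2\rho^4t\big)\,K\sqrt{\frac{\log(9N)}N}.
\]
\item[(ii)] The function $f$ is the unique weak solution of \eqref{HJ} with $f(0,\cdot)=\psi$.
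\end{enumerate}
\end{theorem}

Integrating (i) gives the main theorem of Mourrat \cite[Theorem 1.1]{Mou}: for each $M\ge1$ there is $C$ such that the unique weak solution $f$ satisfies
\[
\int_{|h|\le M}|\bar F_N-f|(t,h)\,dh\le\frac C{\log N}\qquad(N\ge2,\ 0\le t\le M).
\]
The proof of Theorem~\ref{main} occupies Sections \ref{s.tool}--\ref{s.pde} and uses no result from the papers discussed below. Bounded support is also used in \cite{Mou}; see Proposition 1.2 there. The appendix, which is not needed for Theorem~\ref{main}, removes this assumption whenever $\bar F_N$ is finite.

\subsection{Previous proofs}
The variational formula was predicted in \cite{LKZ}. In rank one, the lower bound was obtained by Guerra's interpolation in \cite{KXZ}, and the formula was proved under extra assumptions in \cite{BDM}. The hard direction is the upper bound on $\bar F_N$. For general $K$ we know of three approaches to it.

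\begin{itemize}
\item \emph{Cavity method.} Lelarge and Miolane \cite{LM} proved the formula by the Aizenman--Sims--Starr scheme, after perturbing the model to make overlaps concentrate.
\item \emph{Adaptive interpolation} \cite{BM}. The finite-rank versions \cite{LBM,Ree} interpolate along a matrix differential equation and need concentration of the overlap matrix. Reeves \cite{Ree} obtains the error $O(N^{-1/5})$, the best previous rate we know for general $K$.
\item \emph{Hamilton--Jacobi equations.} Mourrat \cite{Mou} proves overlap concentration, treating the antisymmetric part as in \cite{Bar}. He deduces an approximate equation for $\bar F_N$ and then proves a stability estimate. Chen and Xia \cite{CX} improve his $L^1$ rate to $N^{-1/14}$. Chen, Mourrat and Xia \cite{CMX} identify the limit using convexity of $\bar F_N$, concentration, and a selection principle for viscosity solutions.
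\end{itemize}
The papers \cite{LBM,Ree,CX,CMX} also cover more general interactions, which we do not treat.

For $K=1$ and $h=0$, the simplest proof we know is that of El Alaoui and Krzakala \cite{EK}, with error $O(\log N/\sqrt N)$. They constrain the overlap with the signal and bound the constrained free energy by interpolation. Two concentration arguments then give a max--min formula. A further interpolation, in the prior, handles negative overlaps and identifies this formula with $f$.

\subsection{What is new}
From \cite{EK} we take the idea of discretizing the overlap $m=x^\top\bar x/N$ and then making a Gaussian comparison. Two changes make the argument work in every rank, and shorten it even in rank one.

\begin{enumerate}
\item The matrix $m$ need not be symmetric or positive. We write $m=AB^\top$ with $|AA^\top|=|BB^\top|=|m|$. The comparison model is then the likelihood ratio of a linear channel $A$, evaluated on data from the channel $B$. The inequality $\log u\le u-1$ bounds it by the free energy of the channel $B$. This replaces the control of the antisymmetric part in \cite{Mou}. It also replaces the max--min formula and the interpolation in the prior in \cite{EK}.
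\item We estimate $\E Z^\theta$ instead of $\E\log Z$. This is subadditive over the values of $m$, and after the comparison it factorizes over the rows. So no expectation has to be exchanged with a maximum, and both concentration arguments disappear.
\end{enumerate}
The improved rate is a by-product.

The tools themselves are classical. Lemma~\ref{kahane} is a form of Kahane's inequality \cite{Kah}. Fractional moments are a familiar device for disordered systems \cite{Tal,DGLT}. Our lower bound is that of \cite{KXZ} in different language. Section~\ref{s.pde} adapts standard arguments on the Hopf--Lax formula and semiconvex functions \cite{CS}.

\section{Likelihood ratios and Kahane's inequality}\label{s.tool}

Let $\mu$ be a finite nonzero measure, and let $\phi$ be a bounded measurable map from the underlying space to a Euclidean space. Put
\[
L_\phi(y)=\int e^{y\cdot\phi(x)-|\phi(x)|^2/2}\,\mu(dx).
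\]
The letter $g$ always denotes a standard Gaussian vector of the appropriate dimension, and $L_\phi$ without an argument means $L_\phi(g)$.

Suppose that $\mu$ is a probability measure and that $\bar x\sim\mu$ is independent of $g$. Then $L_\phi(\cdot)$ is the density of the law of $\phi(\bar x)+g$ with respect to that of $g$. Hence $\E L_\phi=1$ and
\[
D(\phi):=\E\log L_\phi(\phi(\bar x)+g)=\E[L_\phi\log L_\phi]\ge0 .
\]
If $\chi$ maps to the same space as $\phi$, then $\E[L_\phi\log(L_\chi/L_\phi)]\le\E[L_\chi-L_\phi]=0$. This is Gibbs' inequality:
\begin{equation}\label{gibbs}
\E\log L_\chi(\phi(\bar x)+g)\le D(\phi).
\end{equation}

\begin{lemma}\label{kahane}
Let $\phi,\chi$ be bounded measurable maps into two Euclidean spaces, and let $c\ge0$. Suppose that $\chi(x)\cdot\chi(x')\le\phi(x)\cdot\phi(x')+c$ for all $x,x'$.
\begin{enumerate}
\item[(a)] If $\mu$ is a probability measure, then $D(\chi)\le D(\phi)+c/2$.
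\item[(b)] For any finite nonzero $\mu$ and any $\theta\in(0,1]$, we have $\E L_\phi^\theta\le e^{\theta c/2}\,\E L_\chi^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $c=0$, and let $\Phi(u)$ be one of the convex functions $u\log u$ and $-u^\theta$. For $s\in[0,1]$ put
\[
\phi_s=(\sqrt s\,\phi,\sqrt{1-s}\,\chi),\qquad w_s=e^{g\cdot\phi_s-|\phi_s|^2/2},\qquad L_s=\int w_s\,d\mu .
\]
For $0<s<1$, differentiation and Gaussian integration by parts give
\begin{align*}
\frac d{ds}\E\Phi(L_s)
&=\E\Big[\Phi'(L_s)\int\dot\phi_s(x)\cdot(g-\phi_s(x))\,w_s(x)\,\mu(dx)\Big]\\
&=\E\Big[\Phi''(L_s)\iint\dot\phi_s(x)\cdot\phi_s(x')\,w_s(x)w_s(x')\,\mu(dx)\mu(dx')\Big].
\end{align*}
The bound $|\log w_s|\le C(1+|g|)$ justifies both steps, and gives continuity at $s=0$ and $s=1$. The derivative is nonnegative, because $2\dot\phi_s(x)\cdot\phi_s(x')=\phi(x)\cdot\phi(x')-\chi(x)\cdot\chi(x')\ge0$. So $\E\Phi(L_\chi)\le\E\Phi(L_\phi)$, which proves (a) and (b) for $c=0$.

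In general, apply this with $(\phi,\sqrt c)$ in place of $\phi$. This multiplies $L_\phi$ by an independent factor $\xi=e^{\sqrt c\,g_0-c/2}$, with $g_0$ a standard Gaussian. Conclude using $\E\xi=1$, $\E[\xi\log\xi]=c/2$ and $\E\xi^\theta\ge e^{-\theta c/2}$.
\end{proof}

In particular, $D(\phi)$ depends on $\phi$ only through the kernel $\phi(x)\cdot\phi(x')$.

\section{Proof of Theorem~\ref{main}(i)}\label{s.bounds}

Replacing $(x,t,h,q)$ by $(x/\rho,\rho^4t,\rho^2h,q/\rho^2)$, we may assume that $\rho=1$. We only consider matrices $x$ whose rows have norm at most $1$. Fix $(t,h)$ and take $\mu=P_N$. Define
\[
\phi(x)=\big(\sqrt{t/N}\,xx^\top,\ x\sqrt h\big),\qquad
\chi_A(x)=\big(\sqrt{2t}\,xA,\ x\sqrt h\big)\quad\text{for }A\in\R^{K\times K}.
\]
Then
\[
\phi(x)\cdot\phi(x')=\frac tN|x^\top x'|^2+h\cdot x^\top x',\qquad
\chi_A(x)\cdot\chi_B(x')=(h+2tAB^\top)\cdot x^\top x'.
\]
With $g=(W,z)$ we have $Z=L_\phi(\phi(\bar x)+g)$. Also, $\chi_A$ has the same kernel as $x\mapsto x\sqrt{h+2tAA^\top}$. Therefore
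\begin{equation}\label{values}
D(\phi)=N\bar F_N(t,h),\qquad D(\chi_A)=N\psi(h+2tAA^\top).
\end{equation}
Completing the square gives
\begin{equation}\label{square}
\phi(x)\cdot\phi(x')=\chi_A(x)\cdot\chi_B(x')-Nt|AB^\top|^2+Nt\Big|\frac{x^\top x'}N-AB^\top\Big|^2 .
\end{equation}
In particular, for $B=A$,
\begin{equation}\label{domination}
\chi_A(x)\cdot\chi_A(x')\le\phi(x)\cdot\phi(x')+Nt|AA^\top|^2 .
\end{equation}

\subsection*{Lower bound}
Take $A=\sqrt q$ with $q\in S^K_+$. By \eqref{values}, \eqref{domination} and Lemma~\ref{kahane}(a),
\[
\psi(h+2tq)\le\bar F_N(t,h)+\tfrac t2|q|^2 .
\]
Thus $f\le\bar F_N$.

\subsection*{Upper bound}
Put $\kappa=1+|h|+2t$ and $\theta=\tau/\kappa$, where $\tau\in(0,1]$ will be chosen at the end.

\medskip\noindent\emph{Step 1: linearize the signal term.}
Let $\mathcal M$ be a maximal $N^{-1/2}$-separated subset of the closed unit ball of $\R^{K\times K}$. Comparing volumes gives
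\[
\#\mathcal M\le(1+2\sqrt N)^{K^2}\le(9N)^{K^2/2}.
\]
For each $m\in\mathcal M$ choose a singular value decomposition $m=U\Sigma V^\top$, and set $A=U\sqrt\Sigma$ and $B=V\sqrt\Sigma$. These matrices depend on $m$ and satisfy
\[
AB^\top=m,\qquad|AA^\top|=|BB^\top|=|m|\le1 .
\]
Since $|x^\top\bar x/N|\le1$, for each $(x,\bar x)$ some $m\in\mathcal M$ satisfies $Nt|x^\top\bar x/N-m|^2\le t$. So \eqref{square} gives
\begin{equation}\label{split}
Z\le\sum_{m\in\mathcal M}e^{t-Nt|m|^2}Z_m,\qquad
Z_m:=\int e^{g\cdot\phi(x)-|\phi(x)|^2/2}\,e^{\chi_A(x)\cdot\chi_B(\bar x)}\,P_N(dx).
\end{equation}

\medskip\noindent\emph{Step 2: linearize the noise term.}
Fix $m$ and condition on $\bar x$. By \eqref{domination}, Lemma~\ref{kahane}(b) applies to $\phi$ and $\chi_A$, with $c=Nt|m|^2$ and with the measure $e^{\chi_A(x)\cdot\chi_B(\bar x)}P_N(dx)$. Averaging over $\bar x$, we get
\[
\E Z_m^\theta\le e^{\theta Nt|m|^2/2}\,
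\E\Big[\Big(\int e^{(\chi_B(\bar x)+g)\cdot\chi_A(x)-|\chi_A(x)|^2/2}\,P_N(dx)\Big)^{\theta}\Big].
\]
The maps $\chi_A$ and $\chi_B$ act row by row. Hence the last integral is a product of $N$ independent copies of $e^X$, where $X$ is the random variable $\log L_{\chi_A}(\chi_B(\bar x)+g)$ for a single row ($N=1$). Thus
\begin{equation}\label{product}
\E Z_m^\theta\le e^{\theta Nt|m|^2/2}\big(\E e^{\theta X}\big)^N .
\end{equation}

\medskip\noindent\emph{Step 3: a single row.}
In this step $x$ and $\bar x$ are single rows. By \eqref{gibbs}, \eqref{values} and the definition of $f$,
\[
\E X\le\psi(h+2tBB^\top)\le f(t,h)+\tfrac t2|m|^2 .
\]
We also need a crude moment bound. Both $|\chi_A|^2$ and $|\chi_B|^2$ are at most $|h|+2t=\kappa-1$. Using Jensen's inequality for the minus sign, and then integrating over $g$, we find
\[
\E e^{\pm X}\le\E\int e^{\pm[(\chi_B(\bar x)+g)\cdot\chi_A(x)-|\chi_A(x)|^2/2]}\,P(dx)\le e^{2(\kappa-1)} .
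\]
So $\E e^{|X|}\le e^{2\kappa}$, and hence $\E e^{|X|/\kappa}\le e^2$ by Jensen's inequality. The exponential series shows that $e^{\tau v}\le1+\tau v+\tau^2e^{|v|}$ for $v\in\R$. Taking $v=X/\kappa$ gives
\begin{equation}\label{row}
\E e^{\theta X}\le1+\theta\,\E X+e^2\tau^2\le\exp\Big(\theta f(t,h)+\tfrac12\theta t|m|^2+e^2\tau^2\Big).
\end{equation}

\medskip\noindent\emph{Step 4: sum over $m$.}
Use Jensen's inequality and the subadditivity of $u\mapsto u^\theta$, together with \eqref{split}, \eqref{product} and \eqref{row}. The three terms in $|m|^2$ cancel, and we obtain
\[
e^{\theta N\bar F_N}\le\E Z^\theta\le\sum_{m\in\mathcal M}e^{\theta t-\theta Nt|m|^2}\,\E Z_m^\theta
\le(9N)^{K^2/2}\exp\big(\theta t+\theta Nf+e^2\tau^2N\big).
\]
With $\eta=K\sqrt{\log(9N)/N}$, this reads
\[
\bar F_N-f\le\frac tN+\kappa\Big(\frac{\eta^2}{2\tau}+e^2\tau\Big).
\]
If $\eta\le4$, take $\tau=\eta/4$. Since $t/N\le\kappa\eta$, the right side is at most $(3+e^2/4)\kappa\eta\le5\kappa\eta$. If $\eta>4$, the same bound is trivial, because $\bar F_N\le N^{-1}\log\E Z\le t+|h|\le\kappa$ and $f\ge\psi(h)\ge0$. \qed

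\section{Proof of Theorem~\ref{main}(ii)}\label{s.pde}

We need only two properties of $\psi$: it is Lipschitz and nondecreasing. Let $a,b\in S^K_+$. For rows $x,x'$ of norm at most $\rho$ we have $a\cdot x^\top x'\le b\cdot x^\top x'+\rho^2|a-b|$, so $\psi$ is Lipschitz by Lemma~\ref{kahane}(a). Next, $\psi(a+b)=D(\chi)$ for the single-row map $\chi(x)=(x\sqrt a,x\sqrt b)$. Averaging $L_\chi$ over the second block of $g$ gives the likelihood ratio of $x\mapsto x\sqrt a$. So $\psi(a+b)\ge\psi(a)$ by Jensen's inequality for $u\log u$.

For a nondecreasing $\Lambda$-Lipschitz function $v$ on $S^K_+$, define
\begin{equation}\label{compact}
T_tv(h):=\sup_{q\in S^K_+}\Big\{v(h+2tq)-\frac t2|q|^2\Big\}
=\max_{q\in S^K_+,\ |q|\le4\Lambda}\Big\{v(h+2tq)-\frac t2|q|^2\Big\}.
\end{equation}
The equality holds because any $q$ with $|q|>4\Lambda$ does no better than $q=0$. For $t>0$ we also have
\begin{equation}\label{hopflax}
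T_tv(h)=\max_{a\in S^K_+}\Big\{v(a)-\frac{|a-h|^2}{8t}\Big\},\qquad\text{with a maximizer }a\ge h .
\end{equation}
Indeed, \eqref{compact} is this maximum restricted to $a\ge h$. Replacing an arbitrary $a$ by $h+(a-h)_+$, where $(\cdot)_+$ is the positive part of a symmetric matrix, neither decreases $v(a)$ nor increases $|a-h|$.

\subsection*{Existence}
By \eqref{compact}, $f(t,h)=T_t\psi(h)$ is Lipschitz in $(t,h)$, nondecreasing in $h$, and equal to $\psi$ at $t=0$. By \eqref{hopflax}, $f(t,h)+|h|^2/(8t)$ is a supremum of affine functions of $h$, so $f$ is locally semiconvex.

Almost every $(t,h)$ is an interior point of differentiability of $f$. At such a point, let $a$ be a maximizer in \eqref{hopflax}. The smooth function $(t',h')\mapsto\psi(a)-|a-h'|^2/(8t')$ solves \eqref{HJ} and touches $f$ from below at $(t,h)$. The two functions therefore have the same derivatives there, and $f$ satisfies \eqref{HJ} at $(t,h)$.

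\subsection*{Uniqueness}
Let $u$ be a weak solution with $u(0,\cdot)=\psi$. By continuity, it suffices to show that $u(t,h)=f(t,h)$ when $t>0$ and $h$ is positive definite. Put
\[
J(s)=T_{t-s}[u(s,\cdot)](h),\qquad0\le s\le t .
\]
Then $J(0)=f(t,h)$ and $J(t)=u(t,h)$, and $J$ is Lipschitz by \eqref{compact}. So it suffices to show that $J'(s)=0$ at each $s\in(0,t)$ where $J$ is differentiable.

The function $\beta(r,b)=|b-h|^2/(8(t-r))$ solves \eqref{HJ} for $r<t$. By \eqref{hopflax}, $J(r)=\max_{b\in S^K_+}(u-\beta)(r,b)$. Let $a\ge h$ be a maximizer at time $s$; it is an interior point of $S^K_+$. Set $p=\nabla\beta(s,a)$.

Suppose that $\nabla u(s_n,a_n)\to p'$ along points of differentiability $(s_n,a_n)\to(s,a)$. Semiconvexity at $(s_n,a_n)$ gives, in the limit, the first inequality below, and maximality of $a$ gives the second. For all small symmetric $k$,
\[
p'\cdot k-C|k|^2\le u(s,a+k)-u(s,a)\le p\cdot k+\frac{|k|^2}{8(t-s)} .
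\]
Hence $p'=p$. As $\nabla u$ is bounded, it follows that $\nabla u\to p$ at $(s,a)$.

Given $\varepsilon>0$, equation \eqref{HJ} now gives $\big|\partial_tu-2|p|^2\big|\le\varepsilon$ almost everywhere near $(s,a)$. Integrating in time,
\[
\big|u(r,b)-u(s,b)-2|p|^2(r-s)\big|\le\varepsilon|r-s|
\]
for all $r$ near $s$ and almost every $b$ near $a$. By continuity this also holds for $b=a$. Thus $\partial_tu(s,a)$ exists and equals $2|p|^2=\partial_r\beta(s,a)$. The function $r\mapsto(u-\beta)(r,a)$ therefore has derivative zero at $s$. It touches $J$ from below there, so $J'(s)=0$. \qed

\appendix
\section{Unbounded priors}

\begin{proposition}
Let $P$ be any probability measure on $\R^K$. If its fourth moment is infinite, then $\bar F_N(t,h)=\infty$ for $t>0$. If its fourth moment is finite, then Theorem~\ref{main}(ii) holds, and for each $M$ there is $C$ such that
\[
|\bar F_N-f|(t,h)\le C(\log N/N)^{1/10}\qquad(N\ge2,\ t\le M,\ |h|\le M).
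\]
\end{proposition}

\begin{proof}
Write $\bar x_1$ for the first row of $\bar x$, and let $\phi$ be as in Section~\ref{s.bounds}. Young's inequality $uv\le u\log u+e^v$, with $u=L_\phi$ and $v=W_{11}^2/4$, gives
\[
\tfrac14\,\E\big(\sqrt{t/N}\,|\bar x_1|^2+W_{11}\big)^2\le N\bar F_N+\sqrt2 .
\]
This proves the first claim. Assume now that $\E|\bar x_1|^4<\infty$.

We use a continuity estimate in the spirit of \cite{PW}. Let $\mu$ be a probability measure, and let $\zeta,\chi$ be square-integrable maps into the same Euclidean space. Write $\|\cdot\|$ for the $L^2(\mu)$ norm. The function $\log L_\chi(y)$ is convex and at most $|y|^2/2$, so the expectations below are finite. Its gradient at $\chi(\bar x)+g$ is $\E[\chi(\bar x)\mid\chi(\bar x)+g]$, whose $L^2$ norm is at most $\|\chi\|$. By \eqref{gibbs}, convexity and Cauchy--Schwarz,
\begin{equation}\label{continuity}
D(\zeta)\ge\E\log L_\chi(\zeta(\bar x)+g)\ge D(\chi)-\|\chi\|\,\|\zeta-\chi\| .
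\end{equation}

For $\rho\ge1$, let $\pi$ replace every row of norm greater than $\rho$ by zero. A superscript $\rho$ will refer to the prior $\pi_*P$. We have $\|\phi\circ\pi\|^2\le\|\phi\|^2\le CN$. Since $\E[|\bar x_1|^2\mathbf 1_{|\bar x_1|>\rho}]\le C\rho^{-2}$, we also have $\|\phi-\phi\circ\pi\|^2\le C(1+N\rho^{-2})$; the term $1$ accounts for the diagonal of $\bar x\bar x^\top$. Apply \eqref{continuity} in both directions, first to $\phi$ and $\phi\circ\pi$, and then to the single-row maps $x\sqrt a$ and $\pi(x)\sqrt a$. This gives
\begin{equation}\label{truncation}
|\bar F_N-\bar F_N^\rho|\le C(N^{-1/2}+\rho^{-1}),\qquad|\psi(a)-\psi^\rho(a)|\le C|a|/\rho .
\end{equation}

Next we show that $\psi^\rho$ is Lipschitz uniformly in $\rho$. For $a,b\in S^K_+$, compute $\psi^\rho(a+b)$ from the map $(x\sqrt a,x\sqrt b)$, with $\bar x$ now a single row of law $\pi_*P$. Let $g'$ be the second block of $g$, and put $d=(x-\bar x)\sqrt b$. The second block contributes
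\[
\big[g'\cdot\bar x\sqrt b+\tfrac12|\bar x\sqrt b|^2\big]+\big[g'\cdot d-\tfrac12|d|^2\big]
\]
to the exponent. The first bracket does not depend on $x$, and the exponential of the second has mean one in $g'$. Jensen's inequality gives $\psi^\rho(a+b)\le\psi^\rho(a)+\Lambda|b|$, where $\Lambda=\frac12\int|x|^2\,dP$. Since $\psi^\rho$ is nondecreasing and $a'\le a+(a'-a)_+$, it is $\Lambda$-Lipschitz.

By \eqref{truncation}, $\psi$ is also nondecreasing and $\Lambda$-Lipschitz, so the existence and uniqueness proofs of Section~\ref{s.pde} apply. Moreover, \eqref{compact} and \eqref{truncation} give $|f-f^\rho|\le C/\rho$. Theorem~\ref{main}(i) for $\pi_*P$ now yields
\[
|\bar F_N-f|\le C\big(\rho^4\sqrt{\log N/N}+\rho^{-1}\big).
\]
Take $\rho=(N/\log N)^{1/10}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} J.~Barbier, Overlap matrix concentration in optimal Bayesian inference, \emph{Inf. Inference} 10 (2021); arXiv:1904.02808.

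\bibitem{BDM} J.~Barbier, M.~Dia, N.~Macris, F.~Krzakala, T.~Lesieur and L.~Zdeborov\'a, Mutual information for symmetric rank-one matrix estimation: a proof of the replica formula, \emph{Adv. Neural Inf. Process. Syst.} 29 (2016), 424--432.

\bibitem{BM} J.~Barbier and N.~Macris, The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference, \emph{Probab. Theory Related Fields} 174 (2019).

\bibitem{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CMX} H.-B.~Chen, J.-C.~Mourrat and J.~Xia, Statistical inference of finite-rank tensors, arXiv:2104.05360.

\bibitem{CX} H.-B.~Chen and J.~Xia, Hamilton--Jacobi equations for inference of matrix tensor products, arXiv:2009.01678.

\bibitem{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L.~Toninelli, Fractional moment bounds and disorder relevance for pinning models, \emph{Comm. Math. Phys.} 287 (2009).

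\bibitem{EK} A.~El Alaoui and F.~Krzakala, Estimation in the spiked Wigner model: a short proof of the replica formula, arXiv:1801.01593.

\bibitem{Kah} J.-P.~Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a, Mutual information in rank-one matrix estimation, arXiv:1603.08447.

\bibitem{LM} M.~Lelarge and L.~Miolane, Fundamental limits of symmetric low-rank matrix estimation, \emph{Probab. Theory Related Fields} 173 (2019), 859--929.

\bibitem{LKZ} T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a, MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel, \emph{53rd Allerton Conference}, 2015.

\bibitem{LBM} C.~Luneau, J.~Barbier and N.~Macris, Mutual information for low-rank even-order symmetric tensor estimation, arXiv:1904.04565.

\bibitem{Mou} J.-C.~Mourrat, Hamilton--Jacobi equations for finite-rank matrix inference, \emph{Ann. Appl. Probab.} 30 (2020), 2234--2260. Numbering refers to the arXiv version of April 2019.

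\bibitem{PW} Y.~Polyanskiy and Y.~Wu, Wasserstein continuity of entropy and outer bounds for interference channels, \emph{IEEE Trans. Inform. Theory} 62 (2016).

\bibitem{Ree} G.~Reeves, Information-theoretic limits for the matrix tensor product, arXiv:2005.11273.

\bibitem{Tal} M.~Talagrand, Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis, \emph{J. Stat. Phys.} 126 (2007).

\end{thebibliography}

\end{document}
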